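\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,latexsym}

\title{Quantized nonlinear response of Fermi gases in any dimension\\
with an application to three-dimensional metals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ex}{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\one}{{\bf 1}}
\newcommand{\bew}{\noindent{\bf Proof:}}
\newcommand{\eb}{\hfill $\Box$\medskip}

\begin{document}

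\maketitle

\begin{abstract}
Kane found that the second order response of a two-dimensional ballistic metal is quantized by the Euler characteristic $\chi_F$ of the Fermi sea, and left the case of dimension $D>2$ open. We solve this problem for voltages applied to $D$ half-spaces. For $D\geq3$ no choice of pulses of one sign gives a quantized response, even for a spherical Fermi surface. In every dimension, however, there are pulse trains which carry one flux quantum each, do not depend on the material, and have $D$-th order response $\chi_F$ in the long time limit. This is derived from the Schr\"odinger dynamics of multi-band lattice Hamiltonians at zero temperature. For $D=3$ the response to arbitrary pulses is computed explicitly.
\end{abstract}

\section{Motivation and main result}

The conductance of a clean one-dimensional wire is an integer multiple of $e^2/h$ \cite{La}. Equivalently, a voltage pulse carrying one flux quantum moves an integer number of electrons across the contact. This integer counts the intervals of which the Fermi sea consists, so it is the Euler characteristic $\chi_F$ of the Fermi sea. Kane \cite{Ka} proposed that in dimension $D$ the same invariant governs the response of order $D$ to $D$ independent voltages. He supported this for $D=2$ by the Boltzmann equation and by a gradient expansion of the Kubo formula, and left $D>2$ to future work. The open case includes ordinary metals, where a sheet of the Fermi surface of genus $g$ contributes $1-g$ to $\chi_F$. Whether this genus can be read off from a quantized transport coefficient is the subject of this article.

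\vspace{.2cm}

We use the arrangement of contacts introduced in \cite{YZ,Zh}. Let $H$ be a periodic Hamiltonian on $\ZZ^D$ and let $V_1,\dots,V_D$ be the indicator functions of $D$ half-spaces, smoothed over a width $L$. In units $e=\hbar=1$, the ground state is driven by
\begin{equation}\label{eq-drive}
H_\xi(t)\;=\;H-\frac{2\pi}{T}\sum_{j=1}^D\xi_j\,\varphi_j(-t/T)\,V_j\;,\qquad t\leq 0\;.
\end{equation}
If $\xi_j=1$ and $\int\varphi_j=1$, the $j$-th voltage carries one flux quantum. At time $0$ one measures the charge in the intersection of the half-spaces. We write $Q_{T,L}(\varphi)$ for the coefficient of $\xi_1\cdots\xi_D$ in this charge and ask for its limit as $T\to\infty$.

\vspace{.2cm}

For $D=2$ this protocol was analysed by Yang and Zhai \cite{YZ}, and the role of Berry curvature was studied in \cite{Be}. Zhang \cite{Zh} obtained a quantized response in any dimension for harmonic traps, where the motion separates into one-dimensional motions. For general Fermi seas in dimension $D\geq3$ the Euler characteristic has been found in equal-time density correlations \cite{TCK,TK}, which are not response coefficients. The rigorous results on the response that we know of concern one-dimensional and quasi-one-dimensional systems \cite{HS,PS}.

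\vspace{.2cm}

Our result has a negative and a positive part. The limit of $Q_{T,L}(\varphi)$ exists and is the integral of a kernel $K(s_1,\dots,s_D)$ against $\varphi_1(s_1)\cdots\varphi_D(s_D)$. For $D=2$ the kernel is the constant $\chi_F$, as Kane predicted. For $D=3$ it is
\begin{equation}\label{eq-three}
K(s)\;=\;\chi_F+\sum_{l=1}^3c_l\prod_{j\neq l}\min\Big(1,\frac{s_j}{s_l}\Big)\;,
\end{equation}
where the $c_l$ are integrals over curves on the Fermi surface and are not quantized. As a consequence, pulses of one sign fail to measure $\chi_F$ in every dimension $D\geq 3$. Nevertheless, for each $D$ there are functions $\varphi^*_1,\dots,\varphi^*_D$ of integral one, depending on nothing but $D$, such that
\begin{equation}\label{eq-main}
\lim_{T\to\infty}Q_{T,L}(\varphi^*)\;=\;\chi_F\;.
\end{equation}
This holds for every Hamiltonian with a regular Fermi surface, almost every orientation of the contacts, and every sufficiently large fixed $L$. Berry curvature, and band crossings away from the Fermi level, are allowed. For a single band we also prove the corresponding statement for full flux quanta, without expanding in $\xi$.

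\vspace{.2cm}

The existence proof for $\varphi^*$ is not explicit, but it comes with an explicit formula for $\chi_F$ as an alternating sum of values of $K$. Throughout, the electrons do not interact and there is no disorder. We do not treat the variant of the experiment in which the voltages are applied to disjoint leads.

\vspace{.2cm}

Section~\ref{sec-prelim} fixes the hypotheses. Section~\ref{sec-op} is algebraic. It attaches differential operators to pulse trains, shows that these form a group, and finds a Jacobian determinant in that group. Section~\ref{sec-pair} integrates the operators over the Fermi sea and proves (\ref{eq-main}) (Theorem~\ref{thm-main}). Section~\ref{sec-low} contains (\ref{eq-three}) and the negative result, and Section~\ref{sec-finite} treats pulses of finite strength. The passage from the quantum dynamics to the kernel $K$ (Theorem~\ref{thm-limit}) is independent of the rest and is carried out in the appendix.

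\section{Preliminaries on Fermi seas and contacts}\label{sec-prelim}

We take $D\geq2$ and write $[D]=\{1,\dots,D\}$ and $\TT^D=\RR^D/2\pi\ZZ^D$. The Heaviside function is denoted by $\theta$.

\subsection{Fermi seas}

Let $H$ act on $\ell^2(\ZZ^D,\CC^N)$ as the Fourier multiplier given by a smooth family $H(k)$, $k\in\TT^D$, of hermitian matrices. We assume that the Fermi surface at the chemical potential $\mu$ is regular in the following sense.

\begin{itemize}
\item[(H1)] There is $\eta>0$ such that each $H(k)$ has at most one eigenvalue $\eps(k)$, of any multiplicity, in $(\mu-\eta,\mu+\eta)$. Moreover $\nabla\eps\neq0$ on $\Sigma=\{\eps=\mu\}$.
\end{itemize}

\noindent On the open set $\Uu$ where this eigenvalue exists, $\eps$ and its eigenprojection $P$ are smooth, and the rank $\nu$ of $P$ is locally constant. Let $\eps_1\leq\dots\leq\eps_N$ be all eigenvalues of $H(k)$. Each $F_b=\{\eps_b\leq\mu\}$ is a compact manifold with boundary, and each component of $\Sigma$ belongs to the boundary of exactly $\nu$ of them. The Euler characteristic of the Fermi sea is
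$$
\chi_F\;=\;\sum_{b=1}^N\chi(F_b)\;.
$$

\subsection{Contacts}

A frame is a basis $e_1,\dots,e_D$ of $\RR^D$ with determinant $\pm1$. We put $\partial_j=e_j\cdot\nabla_k$, and $v_j=\partial_j\eps$ on $\Uu$. The frame is required to be in general position:

\begin{itemize}
\item[(H2)] For each non-empty $C\subset[D]$, zero is a regular value of $(v_l)_{l\in C}:\Sigma\to\RR^C$.
\end{itemize}

\noindent This says that the Gauss map of $\Sigma$ is transversal to finitely many great spheres. Since $SO(D)$ acts transitively on the unit sphere, the parametric transversality theorem shows that almost every rotation of any given frame satisfies (H2).

\vspace{.2cm}

Fix a real function $V$ with $V(-\infty)=0$ and
$$
V'(y)\;=\;\frac1{2\pi}\int dq\;w(q)\,e^{iqy}\;,\qquad w\in C_c^\infty((-1,1))\;,\qquad w(0)=1\;.
$$
Then $V(+\infty)=1$. Let $V_j$ be multiplication by $V(e_j\cdot x/L)$ and $\Theta=V_1\cdots V_D$. The condition on the support of $w$ expresses that wide contacts do not backscatter.

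\begin{ex}[Spherical Fermi surface]\label{ex-sphere}{\rm
Let $N=1$, let $H(k)=|k|^2/2$ near $0$ and $H(k)>0$ for $k\neq0$, and take $\mu>0$ small. Then $\chi_F=1$, (H1) holds, and every frame satisfies (H2).
}\end{ex}

\subsection{Pulse trains}

\begin{defn}
A pulse train is a tuple $\varphi=(\varphi_1,\dots,\varphi_D)$ of real functions in $C_c^\infty((0,\infty))$ with pairwise disjoint supports. It is normalized if $\int\varphi_j=1$ for all $j$.
\end{defn}

Let $f_\xi(t)$ solve $i\partial_tf_\xi=[H_\xi(t),f_\xi]$ with $H_\xi$ from (\ref{eq-drive}), starting from the Fermi projection $f=\one(H\leq\mu)$ before the first pulse. The density at time $0$ is $n_\xi(x)=\tr\langle x|f_\xi(0)|x\rangle$. We define
$$
\delta n(x)\;=\;\partial_{\xi_1}\cdots\partial_{\xi_D}n_\xi(x)\big|_{\xi=0}\;,\qquad
Q_{T,L}(\varphi)\;=\;\sum_{x\in\ZZ^D}\Theta(x)\,\delta n(x)\;.
$$
The function $\delta n$ decays rapidly (see the proof of Lemma~\ref{lem-exact}), so the sum converges.

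\section{Response operators}\label{sec-op}

In this section the data are a frame, a smooth function $G:\RR\to\RR$, and an arbitrary smooth map $v=(v_1,\dots,v_D):\TT^D\to\RR^D$, which need not be a gradient. For $C\subset[D]$ we abbreviate $\partial_C=\prod_{j\in C}\partial_j$, and similarly for $u_C$, $\partial_{u_C}$ and $\xi_C$. Multiplication by $\prod_{l\in C}G(v_l)$ is denoted by $G_C$.

\subsection{Kicked trajectories}

Let $C\subset [D]$ and $s\in(0,\infty)^C$. Consider a classical particle with initial momentum $k$ which, for each $j\in C$, crosses the plane $e_j\cdot x=0$ at time $-s_j$ and there receives the momentum $u_je_j$. Its mean velocity since it crossed the $l$-th plane has $l$-th component
\begin{equation}\label{eq-vbar}
\bar v_l(k,u)\;=\;\frac1{s_l}\int_0^{s_l}d\sigma\;v_l\Big(k+\sum_{j\in C,\;s_j>\sigma}u_je_j\Big)\;.
\end{equation}
The sign of $\bar v_l$ tells on which side of that plane the particle is at time $0$. This motivates the differential operators $A_\emptyset=1$ and
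\begin{equation}\label{eq-A}
(A_C(s)h)(k)\;=\;\partial_{u_C}\Big|_{u=0}\;h\Big(k+\sum_{j\in C}u_je_j\Big)\prod_{l\in C}G(\bar v_l(k,u))\;.
\end{equation}
Only Taylor expansions modulo the squares $u_j^2$ enter here. Modulo these squares,
\begin{equation}\label{eq-taylor}
\bar v_l\;\equiv\;\sum_{B\subset C}m_{B,l}(s)\,u_B\,\partial_Bv_l\;,\qquad
m_{B,l}(s)\;=\;\min_{j\in B\cup\{l\}}\frac{s_j}{s_l}\;.
\end{equation}
Hence there is a finite expansion
\begin{equation}\label{eq-finite}
A_C(s)\;=\;\sum_\alpha p_{C,\alpha}(s)\,A_{C,\alpha}\;.
\end{equation}
The $p_{C,\alpha}$ are products of the weights $m_{B,l}$. They are continuous, bounded by $1$ and independent of the data. The operators $A_{C,\alpha}$ depend on the data but not on $s$.

\begin{lem}\label{lem-scales}
{\rm (i)} If all $s_j$ are equal, then $A_C(s)=\partial_C\,G_C$.

\noindent{\rm (ii)} Let $C=C_1\sqcup\dots\sqcup C_r$ and put $s^\delta_j=\delta^is_j$ for $j\in C_i$. As $\delta\downarrow0$, each $p_{C,\alpha}(s^\delta)$ converges, and $A_C(s^\delta)\to A_{C_1}(s)\cdots A_{C_r}(s)$.
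\end{lem}

\bew\ In case (i) one has $\bar v_l=v_l(k+\sum_{j\in C}u_je_j)$. For (ii), let $l\in C_i$. The weight $m_{B,l}(s^\delta)$ tends to $0$ if $B$ meets some $C_{i'}$ with $i'>i$, and otherwise to $m_{B\cap C_i,l}(s)$. So (\ref{eq-taylor}) tends to the expansion of the mean velocity belonging to $C_i$, evaluated at the point $k+\sum_{j\in C_1\cup\dots\cup C_{i-1}}u_je_j$. Composing the formulas (\ref{eq-A}) for $C_1,\dots,C_r$ gives the same expression.
\eb

From now on an operator such as $A_{C,\alpha}$ means the whole family of operators indexed by all choices of the data. Such families form a real algebra, and an identity in it holds for all data at once. We regard $\xi_1,\dots,\xi_D$ as commuting variables with $\xi_j^2=0$, and let $\Nn$ be the algebra generated by the finitely many elements $\xi_CA_{C,\alpha}$ with $C\neq\emptyset$. It is nilpotent and therefore finite-dimensional. Thus $\Gg=1+\Nn$ is a simply connected nilpotent Lie group, which depends only on $D$.

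For $\lambda\in\RR^D$ the substitution $\xi_j\mapsto\lambda_j\xi_j$ is an endomorphism $\sigma_\lambda$ of $\Gg$. A pulse train defines the element
$$
A(\varphi)\;=\;\sum_{C\subset[D]}\xi_C\int ds\;A_C(s)\prod_{j\in C}\varphi_j(s_j)\;\in\;\Gg\;,
$$
and $\sigma_\lambda A(\varphi)=A(\lambda\varphi)$, where $\lambda\varphi=(\lambda_1\varphi_1,\dots,\lambda_D\varphi_D)$.

\subsection{A Jacobian as an inverse}

By Lemma~\ref{lem-scales}(i), simultaneous pulses of strength $-1$ correspond to
$$
Z\;=\;\sum_{C\subset[D]}(-1)^{|C|}\,\xi_C\,\partial_C\,G_C\;\in\;\Gg\;.
$$
The next statement is a form of the multivariable Lagrange inversion formula of Good and of Abhyankar and Gurjar, see \cite{Go,BCW}.

\begin{prop}\label{prop-jac}
The coefficient of $\xi_{[D]}$ in $Z^{-1}$, applied to the constant function $1$, is
\begin{equation}\label{eq-jac}
\sum_{(C_1,\dots,C_r)}(-1)^{D-r}\,\partial_{C_1}G_{C_1}\cdots\partial_{C_r}G_{C_r}\,1\;=\;\det\big(\partial_jG(v_l)\big)_{j,l}\;.
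\end{equation}
The sum runs over all ordered partitions of $[D]$ into non-empty sets.
\end{prop}

\bew\ The left side results from the finite series $Z^{-1}=\sum_r(1-Z)^r$. For small real $\xi$ the map $\Psi(k)=k+\sum_l\xi_lG(v_l(k))e_l$ is a diffeomorphism of $\TT^D$, so
$$
\int dk\;h_1h_2\;=\;\int dk\;(h_1\circ\Psi)\,(h_2\circ\Psi)\,\det\Psi'
$$
for smooth $h_1,h_2$. Expand modulo the $\xi_j^2$. Then $h_1\circ\Psi\equiv\sum_C\xi_CG_C\partial_Ch_1$, and the transpose of this operator is $Z$. Hence $Z^{-1}h_2\equiv(h_2\circ\Psi)\det\Psi'$. Finally, $\det\Psi'=\det(\delta_{jl}+\xi_l\partial_jG(v_l))$, and its coefficient of $\xi_{[D]}$ is the right side of (\ref{eq-jac}).
\eb

\subsection{The group of pulse trains}

We now show that $Z^{-1}$ is realized exactly by a pulse train. The proof combines sign reversals, as used for composite pulses in magnetic resonance \cite{Le}, with the accessibility argument of control theory on Lie groups \cite{JS}. We need Yamabe's theorem \cite{Ya} that a path connected subgroup of a Lie group is a connected Lie subgroup. In $\Gg$ such a subgroup is closed, since it is the image of its Lie algebra under the diffeomorphism $\exp:\Nn\to\Gg$.

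\begin{thm}\label{thm-group}
The set $\Ss$ of all $A(\varphi)$ is a closed subgroup of $\Gg$. In particular, there is a normalized pulse train $\varphi^*$, depending only on $D$, with $A(\varphi^*)=Z^{-1}$.
\end{thm}

\bew\ Choose countably many pulse trains whose images are dense in $\Ss$. Let $\Ss_0$ be the set of all finite products
\begin{equation}\label{eq-Phi}
\Phi(\lambda^1,\dots,\lambda^r)\;=\;A(\lambda^1\varphi^1)\cdots A(\lambda^r\varphi^r)\;,\qquad\lambda^i\in\RR^D\;,
\end{equation}
with $\varphi^1,\dots,\varphi^r$ taken from this countable family. It is a path connected semigroup which contains $1$ and is invariant under all $\sigma_\lambda$.

We first show that $g^{-1}\in\Ss_0$ for $g\in\Ss_0$, by induction on the number of variables occurring in $g$. If none occurs, then $g=1$. Otherwise let $\xi_j$ occur, and let $g_0\in\Ss_0$ be obtained from $g$ by setting $\xi_j=0$. By induction $g_0^{-1}\in\Ss_0$. The element $gg_0^{-1}\in\Ss_0$ has the form $1+\xi_ja$. Its inverse $1-\xi_ja$ arises by changing the sign of $\xi_j$, so it lies in $\Ss_0$. Hence so does $g^{-1}=g_0^{-1}(1-\xi_ja)$.

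By Yamabe's theorem $\Ss_0$ is a closed Lie subgroup of $\Gg$. In particular $\Ss\subset\Ss_0$. To prove the reverse inclusion, fix $g\in\Ss_0$. The images of the countably many polynomial maps (\ref{eq-Phi}) cover $\Ss_0$. By Sard's theorem one of them, $\Phi$, is a submersion into $\Ss_0$ at some point $\lambda_0$. After appending factors whose product is $\Phi(\lambda_0)^{-1}g$, we may assume that $\Phi(\lambda_0)=g$.

Now place the factors on separate time scales:
$$
\varphi^{\delta,\lambda}_j(s)\;=\;\sum_{i=1}^r\lambda^i_j\,\delta^{-i}\varphi^i_j(\delta^{-i}s)\;,\qquad
\Phi_\delta(\lambda)\;=\;A(\varphi^{\delta,\lambda})\;.
$$
For small $\delta$ this is a pulse train for all $\lambda$, so $\Phi_\delta$ takes values in $\Ss\subset\Ss_0$. By Lemma~\ref{lem-scales}(ii) and dominated convergence, $\Phi_\delta\to\Phi$ pointwise. These maps are polynomials of degree at most $D$, so they converge locally in $C^1$. Restrict them to an affine subspace through $\lambda_0$ on which $\Phi$ is a local diffeomorphism into $\Ss_0$. The inverse function theorem then shows that $g$ lies in the image of $\Phi_\delta$ for small $\delta$. Thus $\Ss=\Ss_0$.

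Finally, $Z$ is a limit of elements $A(\varphi)$ in which the $-\varphi_j$ are probability densities concentrating at $s=1$. Hence $Z$ and $Z^{-1}$ lie in $\Ss$. The coefficient of $\xi_j$ is $(\int\varphi_j)\,\partial_jG(v_j)$ in $A(\varphi)$ and $\partial_jG(v_j)$ in $Z^{-1}$, both read as operators. Therefore $\varphi^*$ is normalized.
\eb

\section{Pairing of response operators with the Fermi sea}\label{sec-pair}

\subsection{The ballistic limit}

Assume (H1) and (H2). For each band $b$ choose a smooth map $v^b:\TT^D\to\RR^D$ which agrees with $(\partial_l\eps_b)_l$ near $\partial F_b$. Let $G^\rho(y)=G^1(y/\rho)$, where $G^1$ is smooth and equals $\theta$ outside $[-1,1]$. Write $A^{b,\rho}_C(s)$ for the operators with data $v^b$ and $G^\rho$, and set
\begin{equation}\label{eq-Krho}
K_\rho(s)\;=\;\sum_{b=1}^N\int_{F_b}dk\;\big(A^{b,\rho}_{[D]}(s)\,1\big)(k)\;.
\end{equation}
By (\ref{eq-finite}), $K_\rho$ belongs to the finite-dimensional space $\Pp$ of continuous functions on $(0,\infty)^D$ spanned by the $p_{[D],\alpha}$. The following theorem is proved in the appendix.

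\begin{thm}\label{thm-limit}
The limit $K=\lim_{\rho\downarrow0}K_\rho$ exists in $\Pp$. For every pulse train $\varphi$ there is an $L_0$ such that
$$
Q_{T,L}(\varphi)\;\longrightarrow\;\int ds\;K(s)\prod_{j=1}^D\varphi_j(s_j)
\qquad\mbox{as }\;T/L\to\infty\;\mbox{ with }\;L\geq L_0\;.
$$
\end{thm}

\subsection{The quantization theorem}

For an ordered partition of $[D]$, let $K(C_1|\cdots|C_r)$ be the limit of $K(s)$ for $s_j=\delta^i$, $j\in C_i$, as $\delta\downarrow0$. By Lemma~\ref{lem-scales}(ii) this limit defines a linear functional on $\Pp$. It describes an experiment in which the pulses within each group are simultaneous and the groups follow each other on widely separated time scales.

\begin{thm}\label{thm-main}
Let $\varphi^*$ be the normalized pulse train of {\rm Theorem~\ref{thm-group}}. For every Hamiltonian, chemical potential and frame satisfying {\rm (H1)} and {\rm (H2)} there is an $L_0$ such that
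$$
Q_{T,L}(\varphi^*)\;\longrightarrow\;\chi_F\qquad\mbox{as }\;T/L\to\infty\;\mbox{ with }\;L\geq L_0\;.
$$
Furthermore,
\begin{equation}\label{eq-alt}
\chi_F\;=\;\sum_{(C_1,\dots,C_r)}(-1)^{D-r}\,K(C_1|\cdots|C_r)\;.
\end{equation}
\end{thm}

\bew\ Integration against $\prod_j\varphi^*_j$ and the alternating sum in (\ref{eq-alt}) are two linear functionals on $\Pp$. By Theorem~\ref{thm-limit} it suffices to show that both take the value $\chi_F$ on $K_\rho$ for small $\rho$. By Theorem~\ref{thm-group}, Lemma~\ref{lem-scales} and Proposition~\ref{prop-jac}, both take the value
$$
\sum_b\int_{F_b}dk\;\det\big(\partial_jG^\rho(v^b_l)\big)\;=\;\sum_b\int_{F_b}dk\;\omega_\rho(W_b)\,\det W_b'\;.
$$
Here the vector field $W_b$ is defined by $e_l\cdot W_b=v^b_l$, and $\omega_\rho(y)=\prod_l(G^\rho)'(e_l\cdot y)$. The function $\omega_\rho$ has integral one and its support shrinks to the origin. Along $\partial F_b$ the field $W_b=\nabla\eps_b$ is non-zero and points outward. So for small $\rho$ the $b$-th integral is the Brouwer degree of $W_b$ on $F_b$ at $0$. This degree is $\chi(F_b)$ by the Poincar\'e--Hopf theorem \cite{Mi}.
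\eb

\section{Metals in two and three dimensions}\label{sec-low}

\subsection{The response kernel}

So far we have used only that $W_b$ points outward. The fact that $v$ is the gradient of the function defining $\Sigma$ simplifies $K$ considerably. Write $M_{jl}=\partial_j\partial_l\eps$ and $\theta_l=\theta(v_l)$. In this section $\delta$ is the Dirac distribution.

\begin{thm}\label{thm-low}
Assume {\rm (H1)} and {\rm (H2)}. If $D=2$, then $K=\chi_F$. If $D=3$, then $K$ is given by {\rm (\ref{eq-three})} with
$$
c_l\;=\;-\int dk\;\nu\,\delta(\eps-\mu)\,\delta(v_l)\prod_{j\neq l}\theta_j\,M_{jl}\;.
$$
\end{thm}

\bew\ Let $s_1>\dots>s_D$. In formula (\ref{eq-K}) of the appendix, take $k+u_1e_1$ as integration variable and carry out the derivative in $u_1$. This gives
\begin{equation}\label{eq-surface}
K(s)\;=\;\int dk\;\nu\,\delta(\eps-\mu)\,v_1\;\partial_{u_2}\cdots\partial_{u_D}\Big|_{u=0}\;\prod_l\theta(\bar v_l)\;.
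\end{equation}
By (H2), all products of distributions occurring here and below are locally pull-backs of tensor products under submersions. The chain rule and the Leibniz rule therefore apply, as do the identities $v_l\delta(v_l)=0$ and $v_l\delta'(v_l)=-\delta(v_l)$.

If $D=2$, the derivative of $\theta(\bar v_1)$ is annihilated by the factor $v_1$. What remains is $\int dk\,\nu\,\delta(\eps-\mu)\,v_1\theta_1\,\partial_2\theta_2$, the expression found by Kane \cite{Ka}. So $K$ is constant for each ordering of $s_1,s_2$, and hence constant by continuity. By (\ref{eq-alt}) the constant is $\chi_F$.

If $D=3$, then (\ref{eq-taylor}) with $u_1=0$ yields
\begin{eqnarray*}
v_1\,\theta(\bar v_1)&\equiv&v_1\theta_1-\frac{s_2s_3}{s_1^2}\,u_2u_3\,M_{12}M_{13}\,\delta(v_1)\;,\\
\theta(\bar v_2)\,\theta(\bar v_3)&\equiv&(1+u_2\partial_2)\Big(\theta_2\theta_3+u_3\,\theta_2\,\partial_3\theta_3+\frac{s_3}{s_2}\,u_3\,\theta_3M_{23}\,\delta(v_2)\Big)\;.
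\end{eqnarray*}
Thus $K$ is a linear combination of $1$, $s_2s_3/s_1^2$ and $s_3/s_2$. The coefficient of $s_2s_3/s_1^2$ is $c_1$. After an integration by parts, that of $s_3/s_2$ is
$$
-\int dk\;\nu\,\big(\delta'(\eps-\mu)\,v_2v_1\theta_1+\delta(\eps-\mu)M_{12}\theta_1\big)\,\theta_3M_{23}\,\delta(v_2)\;=\;c_2\;.
$$
Put $\pi_l(s)=\prod_{j\neq l}\min(1,s_j/s_l)$. We have shown that $K-\sum_lc_l\pi_l$ is constant for the ordering $s_1>s_2>s_3$. The same holds for the other orderings, so by continuity this function is constant.

To find the constant, apply the alternating sum in (\ref{eq-alt}). On the function $1$ it gives $1-6+6=1$. The value $\pi_l(C_1|\cdots|C_r)$ is $1$ if $l\in C_r$ and $0$ otherwise, so on $\pi_l$ it gives $1-3+2=0$. Hence the constant is $\chi_F$.
\eb

\begin{ex}[A double pulse]{\rm
Let $D=3$ and use, on all three contacts, a pulse of strength $-16/9$ at $s=100$ followed by one of strength $25/9$ at $s=19$. The total strength is one, and each $\pi_l$ integrates to
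$$
-\frac{16}9\Big(-\frac{16}9+\frac{25}9\cdot\frac{19}{100}\Big)^2+\frac{25}9\;=\;0\;.
$$
So $K$ integrates to $\chi_F$ for every metal. Since $K$ is continuous, pulse trains which approximate these instantaneous pulses measure $\chi_F$ to any prescribed accuracy.
}\end{ex}

\subsection{Pulses of one sign}

The sign change in this example cannot be avoided.

\begin{thm}\label{thm-nogo}
Let $D\geq3$ and let $\varphi$ be a normalized pulse train with all $\varphi_j\geq0$. For the spherical Fermi surface of {\rm Example~\ref{ex-sphere}}, the limit of $Q_{T,L}(\varphi)$ takes every value in $(-\infty,1]$ as the frame varies.
\end{thm}

\bew\ Let first $D=3$. For $0\leq\kappa<1$ choose a frame with $|e_j|^2=\ell$ and $e_j\cdot e_l=\kappa\ell$ for $j\neq l$. The condition on the determinant reads $\ell^3(1-\kappa)^2(1+2\kappa)=1$. One has $M_{jl}=e_j\cdot e_l$. On the great circle $v_1=0$ the conditions $v_2,v_3>0$ define an arc of angle $\vartheta=\arccos(-\kappa/(1+\kappa))$. Therefore
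$$
c_1=c_2=c_3\;=\;-(\kappa\ell)^2\,\frac{\vartheta}{\sqrt\ell}\;=\;-\frac{\kappa^2\,\vartheta}{(1-\kappa)\sqrt{1+2\kappa}}\;,
$$
which runs through $(-\infty,0]$. The limit of $Q_{T,L}(\varphi)$ is $1+c_1\int ds\,(\pi_1+\pi_2+\pi_3)\prod_j\varphi_j$. The integral is positive and does not depend on $\kappa$, which proves the claim for $D=3$.

For $D>3$, complete this frame of $\RR^3$ by the standard vectors $e_4,\dots,e_D$, and take $v_l=e_l\cdot k$ on the whole Fermi ball $|k|\leq k_F$. The integrand in (\ref{eq-Krho}) is then the three-dimensional one multiplied by $\prod_{l>3}(G^\rho)'(k_l)$. Fix $k'=(k_4,\dots,k_D)$ in the support of this factor. As $\bar v_l$ is linear in $(k,u)$, scaling shows that the integral over $k_1,k_2,k_3$ is the three-dimensional kernel $K_{\rho'}$ with $\rho'=\rho\,k_F/(k_F^2-|k'|^2)^{1/2}$. Letting $\rho\downarrow0$, we see that $K(s)$ equals the three-dimensional kernel at $(s_1,s_2,s_3)$.
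\eb

After a linear change of the momentum variable, the same computation applies to orthogonal contacts and ellipsoidal Fermi surfaces.

\section{Pulses of finite strength}\label{sec-finite}

For $C\subset[D]$ let $n_C$ be the density $n_\xi$ with $\xi_j=1$ for $j\in C$ and $\xi_j=0$ otherwise. Following \cite{Ka}, we subtract from the effect of all pulses that of the incomplete sets of pulses:
$$
n^{\rm ex}(x)\;=\;\sum_{C\subset[D]}(-1)^{D-|C|}\,n_C(x)\;.
$$

\begin{thm}\label{thm-finite}
Let $N=1$, assume {\rm (H1)} and {\rm (H2)}, and let $L=T^{1-\gamma}$ with $0<\gamma<1/(4D+2)$. For the pulse train $\varphi^*$,
$$
\lim_{T\to\infty}\;\sum_{x\in\ZZ^D}\Theta(x)\,n^{\rm ex}(x)\;=\;\chi_F\;.
$$
\end{thm}

\bew\ By Theorem~\ref{thm-main} it suffices to show that $\sum_x\Theta\,(n^{\rm ex}-\delta n)\to0$. We first localize the sum. For $x_0\in\ZZ^D$ let $\Lambda_0$ be multiplication by $(1+|x-x_0|^2/T^2)^{1/2}$. The kernel of $H$ decays rapidly, so $\|\Lambda_0^mH\Lambda_0^{-m}-H\|=O(1/T)$ for each integer $m$. Gronwall's inequality gives
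\begin{equation}\label{eq-prop}
\|\Lambda_0^m\,W\Lambda_0^{-m}\|\;=\;O(1)\;,
\end{equation}
uniformly in $x_0$, whenever $W$ is a product of boundedly many operators $V_j$ and propagators of $H_\xi$, $\xi\in\{0,1\}^D$, over times $O(T)$.

Subtracting the constant $\theta(e_j\cdot x_0)$ from $V_j$ in (\ref{eq-drive}) changes no density. Since $L\leq T$,
$$
\|(V_j-\theta(e_j\cdot x_0))\,\Lambda_0^{-m}\|\;=\;O\big((1+|e_j\cdot x_0|/T)^{-m}\big)
$$
for every $m\geq0$. By Duhamel's formula and (\ref{eq-prop}), the same bound holds for $n_{C\cup\{j\}}(x_0)-n_C(x_0)$ and for $\delta n(x_0)$. As $j$ is arbitrary, $n^{\rm ex}(x)$ and $\delta n(x)$ are $O((1+|x|/T)^{-m})$. Put $R=T^{1+\gamma}$. Up to an error $O(T^{-\infty})$ we may therefore replace $\Theta$ by $\tilde\Theta(x)=\Theta(x)\zeta(x/R)$, where $\zeta$ is smooth, equal to $1$ on the unit ball and supported in the ball of radius $2$.

The Dyson expansion writes $\Tr(\tilde\Theta f_\xi(0))$ as a polynomial of degree at most $D$ in $\xi$ plus a remainder. The alternating sum over $C$ extracts from the polynomial its coefficient of $\xi_1\cdots\xi_D$, which is $\sum_x\tilde\Theta\,\delta n$. Since $\|f_\xi(t)\|\leq1$, the remainder is bounded by a constant times the supremum of the trace norms of the operators $\Bb$ obtained from $\tilde\Theta$ by applying, $D+1$ times, a free Heisenberg evolution over a time $O(T)$ followed by a commutator with some $V_j$.

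Write $\tilde\Theta=\int dp\,\hat\Theta(p)\,U_p$ with $U_p=e^{ip\cdot x}$, and use the rules (\ref{eq-rule1}) and (\ref{eq-rule2}) of the appendix. Each commutator costs one $k$-derivative of the symbol and gains a factor $O(1/L)$ from the integral over $q$. Each derivative of a factor $e^{it(H(k+p')-H(k))}$, with $p'=p+O(1/L)$, costs at most a constant times $(T/L)(1+L|p|)$. Hence
$$
\|\Bb\|\;\leq\;c\,\Big(\frac T{L^2}\Big)^{D+1}\int dp\;(1+L|p|)^{D+1}|\hat\Theta(p)|\;\leq\;c'\Big(\frac T{L^2}\Big)^{D+1}\Big(\frac RL\Big)^{D/2}.
$$
The last step is the Cauchy--Schwarz inequality and Plancherel's theorem: as a function of $x/L$, $\tilde\Theta$ has bounded derivatives and is supported in a ball of radius $2R/L$.

Finally, $\Bb$ is a finite sum of operators $W\tilde\Theta W'$ with $W,W'$ as in (\ref{eq-prop}). So $\one(|x|>3R)\,\Bb$ has trace norm $O(T^{-\infty})$, while the rest of $\Bb$ has rank $O(R^D)$. It follows that $\|\Bb\|_1=O(T^{-1+(4D+2)\gamma})$, which tends to zero.
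\eb

\begin{appendix}

\section{Derivation of the ballistic limit}

Here we prove Theorem~\ref{thm-limit}. In the Dyson expansion of $\delta n$ each voltage acts once, the $j$-th at a time $-Ts_j$. The orderings of the $s_j$ can be treated separately. After relabelling we consider only the contribution of $s_1>\dots>s_D$, and keep the names $\delta n$ and $Q_{T,L}$ for it. Put $\tau_m=s_m-s_{m+1}$, with $s_{D+1}=0$. Let $\phi(s)$ be $\prod_j\varphi_j(s_j)$ for this ordering and zero otherwise. Because the supports of the $\varphi_j$ are disjoint, $\phi$ is smooth and compactly supported in the region where all $\tau_m>0$.

For $u,q\in\RR^D$ set
$$
k_m^-=k+\sum_{j\leq m}u_je_j\;,\qquad k_m^+=k_m^-+\sum_{j\leq m}q_je_j\;,\qquad E_m^\pm=e^{\mp iT\tau_mH(k_m^\pm)}\;.
$$
For a function $I(u,q)$ let $\Delta I(q)=\sum_{S\subset[D]}(-1)^{|S|}I(u^S,q)$, where $u^S_j=-q_j$ for $j\in S$ and $u^S_j=0$ otherwise. With $\partial_u=\partial_{u_1}\cdots\partial_{u_D}$ and $tq=(t_1q_1,\dots,t_Dq_D)$, smooth $I$ satisfy
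\begin{equation}\label{eq-quot}
\frac{\Delta I(q)}{q_1\cdots q_D}\;=\;\int_{[0,1]^D}dt\;(\partial_uI)(-tq,q)\;.
\end{equation}

\begin{lem}\label{lem-exact}
For large $L$,
\begin{equation}\label{eq-exact}
Q_{T,L}\;=\;\int dq\;\Gamma_L(q)\,R_T(q)\;,\qquad\Gamma_L(q)=\prod_{j=1}^D\frac{i\,|w(Lq_j)|^2}{2\pi(q_j+i0)}\;,
\end{equation}
where $R_T$ is the smooth function given by
$$
R_T(q)=\int ds\;\phi(s)\,\frac{\Delta I(q)}{q_1\cdots q_D}\;,\qquad
I(u,q)=\int dk\;\tr\big(E_D^+\cdots E_1^+f(k)E_1^-\cdots E_D^-\big)\;.
$$
\end{lem}

\bew\ To obtain $\delta n$, start from $f$ and apply, for $m=1,\dots,D$, first $2\pi i[V_m,\,\cdot\,]$ and then the free evolution over the time $T\tau_m$. Then take the density at $x$ and integrate against $\phi$. For $U_p=e^{ip\cdot x}$ and a smooth matrix-valued multiplier $a(k)$,
\begin{eqnarray}
2\pi i\,[V_j,U_p\,a(k)]&=&\int dq\;w(Lq)\;U_{p+qe_j}\,\frac{a(k)-a(k+qe_j)}q\;,\label{eq-rule1}\\
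e^{-itH}\,U_p\,a(k)\,e^{itH}&=&U_p\;e^{-itH(k+p)}\,a(k)\,e^{itH(k)}\;.\label{eq-rule2}
\end{eqnarray}
Moreover $\tr\langle x|U_pa|x\rangle=e^{ip\cdot x}(2\pi)^{-D}\int dk\,\tr a(k)$. Iterate these rules, and shift the integration variable in each of the $2^D$ terms so that $f$ is evaluated at $k$. This gives
$$
\delta n(x)\;=\;(2\pi)^{-D}\int dq\;R_T(q)\prod_jw(Lq_j)\,e^{iq_je_j\cdot x}
$$
if $f$ is replaced by a smooth multiplier. Both sides are continuous under bounded almost everywhere convergence of $f(k)$, the right side because of (\ref{eq-quot}). So the formula holds for the Fermi projection as well.

It shows that $\Theta\,\delta n$ extends to a Schwartz function on $\RR^D$ whose Fourier transform is supported within distance $O(1/L)$ of the origin. By Poisson summation, its sum over $\ZZ^D$ equals its integral. Now use the coordinates $y_j=e_j\cdot x$ and $\int dy\,V(y/L)e^{iqy}=i\,\overline{w(Lq)}/(q+i0)$.
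\eb

Next we remove the interband terms. By (H1) and (H2), $\Sigma$ is covered by finitely many coordinate balls, relatively compact in $\Uu$, with the following property. For each ball there is a set $C\subset[D]$ such that, near its closure, the functions $\eps$ and $(v_l)_{l\in C}$ are part of a coordinate system and $v_l\neq0$ for $l\notin C$. Choose $\psi\in C_c^\infty(\Uu)$ equal to $1$ near $\Sigma$ and supported in the union of these balls. We take its support so close to $\Sigma$ that $v^b=v$ near the part of it where $\eps=\eps_b$. For small $u,q$ define
\begin{eqnarray*}
\Omega(k,u,q)&=&\psi(k_1^-)\;\tr\big(P(k_D^+)\cdots P(k_1^+)P(k)P(k_1^-)\cdots P(k_D^-)\big)\;,\\
X_l(k,u,q)&=&\sum_{m\geq l}\tau_m\int_0^1d\lambda\;v_l\big(k_m^-+\lambda(k_m^+-k_m^-)\big)\;,\\
J(u,q)&=&\int_{\eps(k)\leq\mu}dk\;\Omega(k,u,q)\,e^{-iTq\cdot X(k,u,q)}\;.
\end{eqnarray*}
Note that $q\cdot X=\sum_m\tau_m(\eps(k_m^+)-\eps(k_m^-))$. Also $X_l(k,u,0)=s_l\bar v_l(k,u)$, with $\bar v_l$ as in (\ref{eq-vbar}) for the index set $[D]$.

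\begin{lem}\label{lem-band}
Replacing $I$ by $J$ changes $R_T$ and each of its derivatives by $O(T^{-\infty})$, uniformly on a small cube around $q=0$.
\end{lem}

\bew\ We first estimate $r_T(q)=\int ds\,\phi\,(\Delta I-\Delta J)$. Use $k_1^-$ as integration variable and combine the terms $S$ and $S\cup\{1\}$, for $1\notin S$. In $\Delta I$ this produces the factor $f(k_1^-)-f(k_1^+)$. Insert the spectral decomposition of each $H(k_m^\pm)$, with eigenvalues $\lambda_m^\pm$ and eigenprojections $\Pi_m^\pm$. The integrand becomes a sum of boundedly many terms
$$
\pm\big(\one(\lambda_1^-\leq\mu)-\one(\lambda_1^+\leq\mu)\big)\,\tr\big(\Pi_D^+\cdots\Pi_1^+\Pi_1^-\cdots\Pi_D^-\big)\int ds\;\phi(s)\,e^{-iT\sum_m\tau_m(\lambda_m^+-\lambda_m^-)}\;.
$$
The expression for $\Delta J$ consists of the terms in which $\lambda_m^\pm=\eps(k_m^\pm)$ for all $m$, multiplied by $\psi(k_1^-)$.

Choose $\eta'>0$ with $D\eta'<\eta$ such that $\psi=1$ wherever $|\eps-\mu|\leq D\eta'$. A term with $|\lambda_m^+-\lambda_m^-|>\eta'$ for some $m$ is uniformly $O(T^{-\infty})$, because $\phi$ is a test function of $\tau_1,\dots,\tau_D$. Consider any other non-zero term. Its first factor forces $\mu$ to lie between $\lambda_1^-$ and $\lambda_1^+$. For $m\geq2$ we have $k_m^-=k_{m-1}^-$ if $m\notin S$, and $k_m^+=k_{m-1}^+$ if $m\in S$. As the trace is non-zero, the two corresponding eigenvalues agree. By induction $|\lambda_m^\pm-\mu|\leq m\eta'$ for all $m$. So $\lambda_m^\pm=\eps(k_m^\pm)$ and $\psi(k_1^-)=1$, and the term cancels in $\Delta I-\Delta J$.

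Thus $r_T=O(T^{-\infty})$ uniformly. From the definitions of $I$ and $J$, its derivatives of order $n$ are $O(T^n)$. The interpolation inequality $\|r\|_{C^n}^2\leq c_n\|r\|_{C^0}\|r\|_{C^{2n}}$ shows that they are all $O(T^{-\infty})$. Since $r_T$ vanishes on each hyperplane $q_j=0$, we have $r_T(q)/(q_1\cdots q_D)=\int_{[0,1]^D}dt\,(\partial_{q_1}\cdots\partial_{q_D}r_T)(tq)$, and the lemma follows.
\eb

\begin{lem}\label{lem-osc}
The integral in
\begin{equation}\label{eq-K}
K(s)\;:=\;\partial_u\Big|_{u=0}\int_{\eps(k)\leq\mu}dk\;\nu\,\psi(k+u_1e_1)\prod_l\theta(\bar v_l(k,u))
\end{equation}
is smooth in $u$ near $0$, and $K_\rho(s)\to K(s)$. If $L_0$ is large enough, then
$$
\int dq\;\Gamma_L(q)\,(\partial_uJ)(-tq,q)\;\longrightarrow\;K(s)\qquad\mbox{as }\;T/L\to\infty\;\mbox{ with }\;L\geq L_0\;,
$$
and the left side stays bounded uniformly in $t\in[0,1]^D$ and $s\in{\rm supp}\,\phi$.
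\end{lem}

\bew\ Split $\psi$ by a partition of unity into pieces, each supported in one of the coordinate balls. The function $X_l/s_l$ is an average of translates of $v_l$ by $O(|u|+|q|)$. So for small $u,q$ we can use coordinates $z$ on the ball with
$$
z_0=\eps(k)-\mu\;,\qquad z_l=X_l(k,u,q)\quad(l\in C)\;,
$$
which depend smoothly on $u$, $q$ and $s$. For $l\notin C$ the function $X_l$ has a fixed sign and stays away from zero. In these coordinates the domain $z_0\leq0$ and the product $\prod_l\theta(X_l)$ do not depend on $u$. Neither does $\prod_lG^\rho(X_l/s_l)$, once $\rho$ is small. All $u$-derivatives thus fall on a smooth, compactly supported amplitude. This proves the smoothness. It also shows that $K(s)$ is the limit, as $\rho\downarrow0$, of the expression (\ref{eq-K}) with $G^\rho$ in place of $\theta$.

That expression equals $K_\rho(s)$. Indeed, $\nu\psi=\sum_b\psi_b$, where $\psi_b$ is the restriction of $\psi$ to those components of $\Uu$ on which $\eps=\eps_b$. The function $(1-\psi_b(k+u_1e_1))\prod_lG^\rho(\bar v^b_l(k,u))$ vanishes near $\partial F_b$ and depends on $k$ and $u_1$ only through $k+u_1e_1$. Its integral over $F_b$ is therefore independent of $u_1$ and is annihilated by $\partial_u$.

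For the remaining assertion we need an elementary fact. Let $a\in C_c^\infty((-1,1))$, and let $\Phi$ be real and smooth with $\Phi'\neq0$ on $[-1,1]$. Then, as $\Lambda\to\infty$,
\begin{equation}\label{eq-1d}
\int dp\;\frac{i\,a(p)\,e^{-i\Lambda\Phi(p)}}{2\pi(p+i0)}\;=\;\theta(\Phi'(0))\,a(0)\,e^{-i\Lambda\Phi(0)}+O(\Lambda^{-\infty})\;.
\end{equation}
To see this, take $\pm(\Phi(p)-\Phi(0))$ as the new variable, with the sign of $\Phi'$. Up to the factor $e^{-i\Lambda\Phi(0)}$, the integral becomes $\int_{-\infty}^{\pm\Lambda}h$ for a Schwartz function $h$ with $\int h=a(0)$. This argument also shows that, if $a$ and $\Phi$ depend smoothly on parameters in a compact set, all parameter derivatives of the error are uniformly $O(\Lambda^{-\infty})$.

Write each piece of $J$ in the coordinates $z$, and call its amplitude $\tilde\Omega(z,u,q)$. The part $\sum_{l\in C}q_lz_l$ of the phase does not depend on $u$. Hence the integrand of $\partial_uJ$ is a finite sum of terms $(Tq)^\alpha a_\alpha\,e^{-iTq\cdot X}$. Here the multi-index $\alpha$ is supported outside $C$, the $a_\alpha$ are smooth and independent of $T$, and $a_0=\partial_u\tilde\Omega$. Now put $u=-tq$, $q=p/L$ and $\Lambda=T/L$. The phase becomes $\Lambda\,p\cdot X$, and
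$$
\partial_{p_l}(p\cdot X)\;=\;X_l+O(1/L)\;\neq\;0\qquad(l\notin C)
$$
if $L\geq L_0$ and $L_0$ is large. Apply (\ref{eq-1d}) successively to the variables $p_l$, $l\notin C$, with $1/L\in[0,1/L_0]$ among the parameters. This sets these variables to zero, so the terms with $\alpha\neq0$ contribute $O(\Lambda^{-\infty})$. Up to the same error, the term $\alpha=0$ contributes
$$
\prod_{l\notin C}\theta(X_l)\int_{\RR^C}dp\;a_0(z,-tp/L,p/L)\prod_{l\in C}\frac{i\,|w(p_l)|^2\,e^{-i\Lambda p_lz_l}}{2\pi(p_l+i0)}\;.
$$
The last integral is the integral of a function $h$ over the orthant $\{y\in\RR^C:y_l\leq\Lambda z_l\}$. This $h$ stays in a bounded subset of Schwartz space and has total integral $a_0(z,0,0)$. The expression is therefore uniformly bounded, and for almost every $z$ it tends to $a_0(z,0,0)\prod_l\theta(X_l)$. By dominated convergence, and after returning to the variable $k$, the limit we seek is
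$$
\partial_u\Big|_{u=0}\int_{\eps(k)\leq\mu}dk\;\Omega(k,u,0)\prod_l\theta(\bar v_l(k,u))\;.
$$

It remains to remove the projections from $\Omega$. At $q=0$ one has $k_m^+=k_m^-=:k_m$; put $k_0=k$. Since $P(\partial_mP)P=0$, the product $P(k_m)P(k_{m-1})P(k_m)$ differs from $P(k_m)$ by $u_m^2$ times a smooth function. Hence $\Omega(k,u,0)=\nu\,\psi(k+u_1e_1)+\sum_mu_m^2\,\Omega_m(k,u)$, where the $\Omega_m$ are smooth and contain the factor $\psi(k+u_1e_1)$. The integrals with amplitudes $\Omega_m$ are smooth in $u$ by the first paragraph, so these terms do not contribute to $\partial_u$ at $u=0$.
\eb

\noindent{\bf Proof of Theorem~\ref{thm-limit}:} By Lemma~\ref{lem-osc}, $K_\rho(s)$ converges whenever the $s_j$ are distinct. Such $s$ are dense and $\Pp$ is a finite-dimensional space of continuous functions, so $K_\rho$ converges in $\Pp$. The distributions $\Gamma_L$ are bounded on $C^D$, uniformly in $L\geq1$. By Lemma~\ref{lem-band} we may thus replace $I$ by $J$ in (\ref{eq-exact}). Now apply (\ref{eq-quot}), Lemma~\ref{lem-osc} and dominated convergence in $s$ and $t$, and sum over the orderings of the $s_j$.
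\eb

\end{appendix}

\begin{thebibliography}{TCK}

\bibitem[BCW]{BCW} H.~Bass, E.~H.~Connell, D.~Wright, {\sl The Jacobian conjecture: reduction of degree and formal expansion of the inverse}, Bull. Amer. Math. Soc. {\bf 7}, 287--330 (1982).

\bibitem[Go]{Go} I.~J.~Good, {\sl Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes}, Proc. Cambridge Philos. Soc. {\bf 56}, 367--380 (1960).

\bibitem[HS]{HS} Y.~Hu, J.~Shapiro, {\sl Euler topological metals in 1D}, arXiv:2608.27554.

\bibitem[JS]{JS} V.~Jurdjevic, H.~J.~Sussmann, {\sl Control systems on Lie groups}, J. Differential Equations {\bf 12}, 313--329 (1972).

\bibitem[Ka]{Ka} C.~L.~Kane, {\sl Quantized nonlinear conductance in ballistic metals}, Phys. Rev. Lett. {\bf 128}, 076801 (2022), arXiv:2108.05870.

\bibitem[La]{La} R.~Landauer, {\sl Spatial variation of currents and fields due to localized scatterers in metallic conduction}, IBM J. Res. Dev. {\bf 1}, 223--231 (1957).

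\bibitem[Le]{Le} M.~H.~Levitt, {\sl Composite pulses}, Prog. Nucl. Magn. Reson. Spectrosc. {\bf 18}, 61--122 (1986).

\bibitem[Mi]{Mi} J.~Milnor, {\sl Topology from the Differentiable Viewpoint}, University Press of Virginia (1965).

\bibitem[PS]{PS} M.~Porta, H.~P.~Singh, {\sl Large scale response of gapless $1d$ and quasi-$1d$ systems}, arXiv:2411.04023.

\bibitem[QB]{Be} {\sl Quantized nonlinear transport and its breakdown in Fermi gases with Berry curvature}, arXiv:2512.00356.

\bibitem[TCK]{TCK} P.~M.~Tam, M.~Claassen, C.~L.~Kane, {\sl Topological multipartite entanglement in a Fermi liquid}, Phys. Rev. X {\bf 12}, 031022 (2022), arXiv:2204.06559.

\bibitem[TK]{TK} P.~M.~Tam, C.~L.~Kane, {\sl Topological density correlations in a Fermi gas}, Phys. Rev. B {\bf 109}, 035413 (2024), arXiv:2310.03737.

\bibitem[Ya]{Ya} H.~Yamabe, {\sl On an arcwise connected subgroup of a Lie group}, Osaka Math. J. {\bf 2}, 13--14 (1950).

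\bibitem[YZ]{YZ} F.~Yang, H.~Zhai, {\sl Quantized nonlinear transport with ultracold atoms}, Quantum {\bf 6}, 857 (2022), arXiv:2206.09845.

\bibitem[Zh]{Zh} P.~Zhang, {\sl Quantized topological response in trapped quantum gases}, arXiv:2207.02382.

\end{thebibliography}

\end{document}
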